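\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\ocap}{ocap}

\begin{document}
\title[Lindenstrauss's theorems for non-invertible actions]{Lindenstrauss's theorems on mean dimension for non-invertible actions of amenable monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every countable cancellative left-amenable monoid which is not a group has a free minimal action of mean dimension zero for which the main theorems of Lindenstrauss on mean dimension all fail. For a single map, they can fail even when every point has at most two preimages. We then introduce causal mean dimension. For free minimal actions of $\N^k$, it equals the minimal metric mean dimension, and its vanishing is equivalent to the small boundary property and to being an inverse limit of actions of finite entropy.
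\end{abstract}

\maketitle

\section{Introduction}

Mean dimension \cite{gromov,LW} owes much of its importance to three theorems of Lindenstrauss \cite{L}. They concern a homeomorphism of a compact metrizable space that has an infinite minimal factor. First, its mean dimension is the minimum of its metric mean dimensions. Second, its mean dimension vanishes if and only if it has the small boundary property, and if and only if it is an inverse limit of systems of finite entropy. Third, if its mean dimension is finite, then it embeds in the shift on $([0,1]^m)^\Z$ for some $m$. Ceccherini-Silberstein, Coornaert and Krieger \cite{CCK} defined mean dimension for actions of cancellative left-amenable semigroups. Here we ask whether their invariant has the same meaning. We begin with the definitions.

Let $S$ be a countably infinite cancellative left-amenable monoid. A \emph{F\o lner sequence} is a sequence $(F_n)$ of non-empty finite subsets of $S$ with $|sF_n\setminus F_n|/|F_n|\to0$ for all $s\in S$. Let $h$ be a real function on the finite subsets of $S$ such that
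\begin{equation}\label{e:fekete}
h(A\cup B)\le h(A)+h(B)\quad\text{and}\quad h(As)\le h(A)
\end{equation}
for all $A,B$ and $s$. By \cite[Corollary 1.2]{CCK}, the ratios $h(F_n)/|F_n|$ have a limit that is the same for all F\o lner sequences. We denote it by $\lim_F h(F)/|F|$.

Suppose that $S$ acts by continuous maps $T_s\colon x\mapsto sx$ on a non-empty compact metrizable space $X$. The action is \emph{minimal} if every orbit $Sx$ is dense, and \emph{free} if $sx\ne tx$ whenever $s\ne t$. For a finite open cover $\UU=(U_j)_{j\in J}$, put
\[
\ord(\UU,x):=|\{j\in J: x\in U_j\}|-1,
\]
and let $D(\UU)$ be the least value of $\max_x\ord(\VV,x)$ over the finite open covers $\VV$ that refine $\UU$. With $\UU_F:=\bigvee_{s\in F}T_s^{-1}(\UU)$, the \emph{mean dimension} is
\[
\mdim(X):=\sup_\UU\lim_F\frac{D(\UU_F)}{|F|}.
\]
Given a compatible metric $d$, let $N(d,F,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ for $\max_{s\in F}d(sx,sy)$ that cover $X$. Put $H(d,\varepsilon):=\lim_F\log N(d,F,\varepsilon)/|F|$. The topological entropy is $\sup_\varepsilon H(d,\varepsilon)$, and the (lower) \emph{metric mean dimension} is
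\[
\mdim_M(X,d):=\liminf_{\varepsilon\to0}\frac{H(d,\varepsilon)}{\log(1/\varepsilon)}.
\]
The \emph{orbit capacity} of $E\subset X$ is $\ocap(E):=\lim_F\max_x|\{s\in F:sx\in E\}|/|F|$. The action has the \emph{small boundary property} if $X$ has a basis of open sets whose boundaries have orbit capacity $0$. Finally, the \emph{shift} on $A^S$ is given by $(sx)(t):=x(ts)$.

Our main result says that all three theorems fail as soon as $S$ has a non-invertible element.

\begin{theorem}\label{t:main}
Let $S$ be a countable cancellative left-amenable monoid which is not a group. Then there is a free minimal action of $S$ on a compact metrizable space $X$ such that $\mdim(X)=0$ and
\begin{enumerate}[\rm (i)]
\item $\mdim_M(X,d)=\infty$ for every compatible metric $d$;
\item the action does not have the small boundary property;
\item the action is not an inverse limit of actions of finite entropy;
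\item the action does not embed in the shift on $([0,1]^m)^S$ for any $m$.
\end{enumerate}
\end{theorem}

In our construction, the non-invertible elements collapse infinite-dimensional subsets of $X$. One might therefore hope to save the theorems by taking the dimension of the fibres into account. The next result, for $S=\N=\{0,1,\dots\}$, rules this out.

\begin{theorem}\label{t:two}
There is a continuous surjection $T\colon X\to X$ of a compact metrizable space such that every point has at most two preimages, the dyadic odometer is a factor, $\mdim(X)=0$, and {\rm (i)--(iv)} hold.
\end{theorem}

The cause of the failure is the following. To compute $D(\UU_F)$, one may use all of $x$ to decide which member of $\UU$ is assigned to $sx$. A metric, or a small boundary, has to make this decision from $sx$ alone. Building this restriction into the definition gives another function satisfying \eqref{e:fekete}. Its limit defines an invariant $\cdim(X)$, which we call \emph{causal mean dimension} (Definition \ref{d:cdim}). With this invariant, the first two theorems of Lindenstrauss are restored.

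\begin{theorem}\label{t:causal}
Let $\N^k$ act freely and minimally on a compact metrizable space $X$. Then
\[
\cdim(X)=\min_d\,\mdim_M(X,d),
\]
where $d$ runs over the compatible metrics. Moreover, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\cdim(X)=0$;
\item the action has the small boundary property;
\item the action is an inverse limit of actions of finite entropy.
\end{enumerate}
\end{theorem}

Observe that a minimal map of an infinite compact space generates a free action of $\N$. The two invariants agree when invariant measures do not see the non-invertibility.

\begin{corollary}\label{c:invertible}
In the setting of Theorem \ref{t:causal}, suppose that for every invariant probability measure, almost every point has exactly one preimage under $T_{(1,\dots,1)}$. Then $\cdim(X)=\mdim(X)$.
\end{corollary}

Lindenstrauss's theorems were extended to $\Z^k$-actions in \cite{GLT}, and were sharpened in \cite{GT,LT}. Dranishnikov and Levin \cite{DL} found a free $\Z$-action of mean dimension zero that embeds in no cubical shift. By \cite{L}, such an example cannot have an infinite minimal factor, so its mechanism differs from ours. Meyerovitch \cite{M} introduced a dynamical dimension for group actions, which accounts for that example and was studied further in \cite{GPW,Shi}. The quantity $w(\VV)$ of Section \ref{s:causal} is a semigroup form of the averaged order used in \cite{M}. Several of our arguments adapt known ones. The random perturbation in Proposition \ref{p:ineq} comes from \cite{LW}, Lemma \ref{l:minimal} is a variant of the block constructions of minimal subshifts in \cite{LW,CK}, and Section \ref{s:appl} follows the strategy of \cite{L}.

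Two problems are left open. We prove no embedding theorem for non-invertible actions: we only show that mean dimension cannot yield one. We also do not know whether Theorem \ref{t:causal} holds for all cancellative left-amenable monoids. As far as we know, this is open even for amenable groups.

Section \ref{s:causal} defines causal mean dimension and gives a criterion for bounding it from below. Section \ref{s:keys} contains the construction behind Theorem \ref{t:main}. Theorems \ref{t:main} and \ref{t:two} are proved in Section \ref{s:proof}, and Theorem \ref{t:causal} and its corollary in Section \ref{s:appl}.

\section{Causal mean dimension}\label{s:causal}

Let $S$ and $X$ be as in the Introduction. A \emph{shrinking} of a finite open cover $\UU=(U_j)_{j\in J}$ is an open cover $\VV=(V_j)_{j\in J}$ with $V_j\subset U_j$ for all $j$. For a finite set $F\subset S$, put
\[
c_\UU(F):=\min_{(\VV_s)}\ \max_{x\in X}\ \sum_{s\in F}\ord(\VV_s,sx),
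\]
where $(\VV_s)_{s\in F}$ runs over all families of shrinkings of $\UU$.

This function satisfies \eqref{e:fekete}. For $A\cup B$, use an optimal family for $A$ on $A$, and an optimal family for $B$ on $B\setminus A$. For $As$, assign to $ts$ the shrinking that was assigned to $t$.

\begin{definition}\label{d:cdim}
The \emph{causal mean dimension} of the action is
\[
\cdim(X):=\sup_\UU\gamma(\UU),\qquad\text{where}\quad\gamma(\UU):=\lim_F\frac{c_\UU(F)}{|F|}.
\]
\end{definition}

If $\UU'$ refines $\UU$, then $\gamma(\UU)\le\gamma(\UU')$, as one sees by merging members of a shrinking of $\UU'$. Also, $\gamma$ does not increase when a cover is pulled back by a factor map. Using the same shrinking $\VV$ for all $s$ gives
\[
\gamma(\UU)\le w(\VV):=\lim_F\frac1{|F|}\max_{x\in X}\sum_{s\in F}\ord(\VV,sx).
\]

\begin{lemma}\label{l:ocap}
If $E\subset X$ is closed and $\ocap(E)=0$, then $E$ has open neighborhoods of arbitrarily small orbit capacity.
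\end{lemma}

\begin{proof}
Given $\delta>0$, choose $F$ such that $|\{s\in F:sx\in E\}|<\delta|F|$ for all $x$. By compactness, the same bound holds for some open $O\supset E$. Summing it over the points $tx$, $t\in F_n$, for a F\o lner sequence $(F_n)$ gives $\ocap(O)\le\delta$.
\end{proof}

\begin{proposition}\label{p:ineq}
One has $\mdim(X)\le\cdim(X)\le\mdim_M(X,d)$ for every compatible metric $d$.
\end{proposition}

\begin{proof}
Fix $\UU=(U_j)_{j\in J}$ and $F$. Let $(\VV_s)$ be optimal for $c_\UU(F)$, and let $\psi_s$ be a partition of unity subordinate to $\VV_s$, viewed as a map into the simplex $\Delta^J$. The map $x\mapsto(\psi_s(sx))_{s\in F}$ takes values in the $c_\UU(F)$-skeleton of a product of simplices. Each of its fibres lies in a member of $\UU_F$. Hence $D(\UU_F)\le c_\UU(F)$ by \cite[Proposition 2.4]{LW}, which gives the first inequality.

For the second one, choose $L$-Lipschitz functions $\varphi_j\colon X\to[0,1]$ that vanish outside $U_j$ and satisfy $\max_j\varphi_j=1$. For $\theta\in[0,1/2]^J$ and $0<\rho<1/2$, the sets
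\[
V_j(\theta,\rho):=\bigl\{x:\varphi_j(x)+\theta_j>\max_i(\varphi_i(x)+\theta_i)-\rho\bigr\}
\]
form a shrinking $\VV(\theta,\rho)$ of $\UU$. Let $\theta$ be uniformly distributed and fix $x$. If $x\in V_j(\theta,\rho)$ for all $j$ in a non-empty set $I\subset J$, then the numbers $\varphi_j(x)+\theta_j$, $j\in I$, are within $\rho$ of each other. This has probability at most $(4\rho)^{|I|-1}$. Consequently
\[
\mathbb E\,\rho^{-\ord(\VV(\theta,\rho),x)}\le\sum_{\varnothing\ne I\subset J}4^{|I|-1}\le5^{|J|}.
\]

Let $\varepsilon$ be small, and put $\rho:=3L\varepsilon$ and $N:=N(d,F,\varepsilon)$. Pick points $x_1,\dots,x_N$ such that every $x$ satisfies $\max_{s\in F}d(sx,sx_l)\le\varepsilon$ for some $l$. Take the $\theta_s$, $s\in F$, independent. The expectation of
\[
\sum_{l=1}^N\prod_{s\in F}\rho^{-\ord(\VV(\theta_s,\rho),sx_l)}
\]
is at most $N5^{|J||F|}$, so some choice of the $\theta_s$ achieves this bound. Now $\ord(\VV(\theta,L\varepsilon),z)\le\ord(\VV(\theta,\rho),z')$ whenever $d(z,z')\le\varepsilon$. Thus the family $(\VV(\theta_s,L\varepsilon))_{s\in F}$ shows that
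\[
c_\UU(F)\le\frac{\log N+|J||F|\log5}{\log(1/\rho)}.
\]
Divide by $|F|$, take the limit in $F$, and let $\varepsilon$ tend to $0$.
\end{proof}

\begin{proposition}\label{p:upper}
If the action has the small boundary property, or is an inverse limit of actions of finite entropy, then $\cdim(X)=0$. If it embeds in $([0,1]^m)^S$, then $\cdim(X)\le m$.
\end{proposition}

\begin{proof}
Assume the small boundary property, and fix $\UU=(U_j)_{j\in J}$ and $\delta>0$. Cover $X$ by open sets $O_1,\dots,O_r$, each inside a member of $\UU$ and with boundary of orbit capacity $0$. By Lemma \ref{l:ocap}, the union of these boundaries has an open neighborhood $O$ with $\ocap(O)<\delta$. The open sets $O_l\setminus\bigcup_{i<l}\overline{O_i}$ are disjoint and cover $X\setminus O$. Assign each of them to one $U_j$ containing it, and let $V_j$ be the union of $U_j\cap O$ with the sets assigned to $U_j$. This shrinking has order $0$ outside $O$, so $\gamma(\UU)\le|J|\delta$.

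An action of finite entropy has causal mean dimension $0$ by Proposition \ref{p:ineq}. Every finite open cover of an inverse limit is refined by the pullback of a cover of one of its terms. This settles the second case.

For the last assertion, enumerate $S=\{s_1,s_2,\dots\}$ and use the metric
\begin{equation}\label{e:metric}
d(x,y):=\sup_n2^{-n}\|x(s_n)-y(s_n)\|_\infty.
\end{equation}
With $K:=\{s_n:2^{-n}>\varepsilon\}$, we have $N(d,F,\varepsilon)\le(1+1/\varepsilon)^{m|KF|}$. Since $|KF|/|F|\to1$ along F\o lner sequences, $\mdim_M(X,d)\le m$.
\end{proof}

Our lower bounds rest on a standard consequence of Brouwer's theorem:
\begin{enumerate}
\item[(B)] a continuous map $g\colon[0,1]^n\to[0,1]^n$ is onto if $g_i(t)=t_i$ whenever $t_i\in\{0,1\}$.
\end{enumerate}
Given a continuous map $\pi\colon X\to[0,1]^m$, call a continuous map $f\colon X\to[0,1]^m$ \emph{admissible} if $f_i(x)=\pi_i(x)$ whenever $\pi_i(x)\in\{0,1\}$.

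\begin{lemma}\label{l:lower}
Let $(F_n)$ be a F\o lner sequence and $\theta>0$. Suppose that for every $n$, every $c\in[0,1]^m$ and every family $(f_s)_{s\in F_n}$ of admissible maps, there is $x\in X$ such that $f_s(sx)=c$ for at least $\theta|F_n|$ elements $s\in F_n$. Then $\cdim(X)\ge\theta m$.
\end{lemma}

\begin{proof}
Let $\UU$ consist of the sets $U_v:=\{x:\pi_i(x)\ne1-v_i\text{ for all }i\}$, where $v\in\{0,1\}^m$. Choose $c\in[0,1]^m$ outside the convex hull of every set of at most $m$ vertices of the cube. If $(\psi_v)$ is a partition of unity subordinate to a shrinking $\VV$ of $\UU$, then $f:=\sum_v\psi_v\,v$ is admissible, and $f(z)=c$ forces $\ord(\VV,z)\ge m$. Hence $c_\UU(F_n)\ge\theta m|F_n|$.
\end{proof}

\section{Keys and minimal sets}\label{s:keys}

Let $Q:=\prod_{i\ge1}[0,1]$ be the Hilbert cube. For integers $n,M\ge1$ and $1\le\kappa\le M$, put
\[
L(n,M,\kappa):=\bigcup_{i=0}^{n-1}\Bigl(\frac in+\frac{\kappa-1}{nM},\ \frac in+\frac{\kappa}{nM}\Bigr).
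\]
We think of $\kappa$ as a \emph{key}, and say that it \emph{fits} a set of numbers if none of them lies in $L(n,M,\kappa)$. The following facts are immediate.
\begin{enumerate}[\rm (K1)]
\item The sets $L(n,M,\kappa)$, $1\le\kappa\le M$, are disjoint. Hence every set of fewer than $M$ numbers is fitted by some key. Every key fits $\{0\}$.
\item The set $[0,1]\setminus L(n,M,\kappa)$ is a finite disjoint union of closed intervals, possibly degenerate, of length less than $1/n$.
\end{enumerate}

From now on in this section, $S$ is as in Theorem \ref{t:main}. Let $U$ be its group of units and $S_+:=S\setminus U$. By cancellativity, one-sided inverses in $S$ are two-sided, so $S_+$ is a non-empty two-sided ideal.

A left-invariant finitely additive probability measure on $S$ gives mass $1$ to each set $sS$. Therefore
\begin{equation}\label{e:ore}
sS\cap tS\ne\varnothing\quad\text{for all }s,t\in S.
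\end{equation}
By Ore's theorem \cite[Section 1.10]{CP}, the monoid $S$ embeds in a group $G$ that it generates. This group is countably infinite, so it acts freely and minimally on a Cantor set $Y$ \cite{HM}. Fix $y_0\in Y$.

Write $S_+$ as an increasing union of finite sets $A_n$. Put $M_n:=n|A_n|+1$ and $\mathcal K:=\prod_{n\ge1}\{1,\dots,M_n\}$. The group $G$ acts on $Y\times Q^G\times\mathcal K^G$, by the shift $(h\xi)(g):=\xi(gh)$ on the last two factors. Let $\Omega$ be the closed invariant set of all $(y,\xi,\kappa)$ such that
\begin{equation}\label{e:valid}
\xi_i(ag)\notin L(n,M_n,\kappa_n(g))\quad\text{for all }g\in G,\ n\ge1,\ a\in A_n,\ i\le n.
\end{equation}
For $\xi\in Q^G$, let $\kappa^\xi_n(g)$ be the least key for which \eqref{e:valid} holds. It exists by (K1) and depends only on the restriction of $\xi$ to $A_ng$. The map
\[
\Gamma\colon Y\times Q^G\to\Omega,\qquad\Gamma(y,\xi):=(y,\xi,\kappa^\xi),
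\]
is equivariant, but it is not continuous.

\begin{lemma}\label{l:minimal}
There are a F\o lner sequence $(F_n)$ of $S$, a set $P\subset G$, a configuration $b\in Q^G$ and a minimal closed $G$-invariant set $Z\subset\Omega$ such that
\begin{enumerate}[\rm (i)]
\item $|P\cap F_n|\ge|F_n|/2$ for all $n$;
\item $\Gamma(y_0,\xi)\in Z$ for every $\xi\in Q^G$ that agrees with $b$ outside $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a metric on $\Omega$. We construct clopen sets $\varnothing=D_0\subset D_1\subset\cdots$ of $Y$ and locally constant maps $\beta_n\colon D_n\to Q$, each extending the previous one. We require that $\sup_\mu\mu(D_n)<1/2$, where $\mu$ runs over the invariant probability measures on $Y$. Put
\[
\Xi_n(y):=\{\xi\in Q^G:\xi(g)=\beta_n(gy)\text{ whenever }gy\in D_n\},
\]
and let $Z_n$ be the closure of $\{\Gamma(y,\xi):y\in Y,\ \xi\in\Xi_n(y)\}$. The sets $Z_n$ are non-empty, compact, invariant and decreasing.

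Suppose that $D_n$ and $\beta_n$ are given. From a fixed F\o lner sequence of $S$, choose a term $F_n$, later than those already chosen, such that
\begin{equation}\label{e:half}
|\{s\in F_n:sy_0\in D_n\}|\le|F_n|/2.
\end{equation}
This is possible because weak limits of the corresponding empirical measures are invariant.

Let $\varepsilon_n:=1/(n+1)$. Choose $\xi^1,\dots,\xi^r\in\Xi_n(y_0)$ such that the points $\Gamma(y_0,\xi^j)$ are $\varepsilon_n$-dense in $\Gamma(\{y_0\}\times\Xi_n(y_0))$. Each key depends on the values of $\xi$ at finitely many elements of $G$. Hence there are a finite set $E\subset G$ and a neighborhood $W$ of $y_0$ such that $\Gamma(y,\xi)$ and $\Gamma(y_0,\xi')$ are $\varepsilon_n$-close whenever $y\in W$ and $\xi=\xi'$ on $E$. Shrinking $W$, we may also assume that, for $y\in W$ and $g\in E$, the condition $gy\in D_n$ implies that $gy_0\in D_n$ and $\beta_n(gy)=\beta_n(gy_0)$.

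As $W$ is uncountable, it contains points $u_1,\dots,u_r$ that lie in distinct orbits, all different from $Gy_0$. Take clopen neighborhoods $O_j\subset W$ of the $u_j$. By freeness, if they are small enough, then the sets $gO_j$ ($g\in E$, $j\le r$) are pairwise disjoint, they avoid $F_0y_0\cup\dots\cup F_ny_0$, and their union has measure as small as we wish for all $\mu$. Let $D_{n+1}$ be the union of $D_n$ and these sets, and put $\beta_{n+1}:=\xi^j(g)$ on $gO_j$. This agrees with $\beta_n$ on $D_n$ by the choice of $W$. The induction step is complete.

Let $Z$ be a minimal subset of $\bigcap_nZ_n$. Put $P:=\{g\in G:gy_0\notin\bigcup_nD_n\}$, and pick $b\in\bigcap_n\Xi_n(y_0)$. Later stages do not touch $F_ny_0$, so (i) follows from \eqref{e:half}.

At stage $n$, every point of $Z_{n+1}$ lying over $O_j$ is within $\varepsilon_n$ of $\Gamma(y_0,\xi^j)$. The set $Z$ contains such a point, since it projects onto $Y$. If $\xi$ agrees with $b$ outside $P$, then $\xi\in\Xi_n(y_0)$ for all $n$. Thus $\Gamma(y_0,\xi)$ is within $2\varepsilon_n$ of $Z$ for all $n$, which proves (ii).
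\end{proof}

\section{Proof of the main results}\label{s:proof}

By Propositions \ref{p:ineq} and \ref{p:upper}, properties (i)--(iv) of Theorem \ref{t:main} all follow from $\cdim(X)=\infty$.

\begin{proof}[Proof of Theorem \ref{t:main}]
We keep the notation of Section \ref{s:keys}. Let $X$ be the image of $Z$ under the restriction map to $Y\times Q^S\times\mathcal K^S$, which is $S$-equivariant. The action of $S$ on $X$ is free because $Y$ is a factor.

\smallskip\noindent\textbf{Step 1: the action is minimal.}
Let $Z'\subset Z$ be non-empty and closed, with $SZ'\subset Z'$. By \eqref{e:ore}, the compact sets $sZ'$, $s\in S$, form a downward directed family, so their intersection $Z''$ is non-empty. For fixed $t\in S$, the sets $tsZ'$ are cofinal in this family, again by \eqref{e:ore}. Hence $tZ''=Z''$. Therefore $Z''$ is $G$-invariant, and $Z'=Z$. So $S$ acts minimally on $Z$, and hence on $X$.

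\smallskip\noindent\textbf{Step 2: $\mdim(X)=0$.}
Let $\UU$ be a finite open cover of $X$. There are a finite clopen partition $\mathcal P$ of $Y$, a finite set $W\subset S$ and an integer $n_0$ with the following property. A subset of $X$ lies in a member of $\UU$ as soon as, on this subset, $y$ stays in one cell of $\mathcal P$, each $\kappa_i(t)$ is constant, and each $\xi_i(t)$ varies by less than $1/n_0$, for $t\in W$ and $i\le n_0$.

Let $F\subset S_+$ be finite, and choose $n\ge n_0$ with $WF\subset A_n$. By \eqref{e:valid} with $g=1$, the key $\kappa_n(1)$ fits all the numbers $\xi_i(ts)$ with $t\in W$, $s\in F$, $i\le n_0$. Partition $X$ according to the following data:
\begin{itemize}
\item the key $\kappa_n(1)$;
\item for each of these numbers, the interval in (K2) that contains it;
\item the keys $\kappa_i(ts)$ and the cells of $\mathcal P$ containing the points $sy$.
\end{itemize}
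This is a finite clopen partition that refines $\UU_F$, so $D(\UU_F)=0$. For $a\in S_+$, the sets $F_na\subset S_+$ form a F\o lner sequence. Hence $\mdim(X)=0$.

\smallskip\noindent\textbf{Step 3: $\cdim(X)=\infty$.}
Fix $m$, and put $\pi(y,\xi,\kappa):=(\xi_1(1),\dots,\xi_m(1))$. We check the hypothesis of Lemma \ref{l:lower} with $\theta=1/2$. Let $c\in[0,1]^m$, and let $(f_s)_{s\in F_n}$ be admissible maps. For $\xi$ that agrees with $b$ outside $P$, write $x(\xi)\in X$ for the image of $\Gamma(y_0,\xi)$. Then $\pi_i(s\,x(\xi))=\xi_i(s)$.

The relation $Us\subset S_+t$ is a strict partial order on the classes $Us$, $s\in S$. We may therefore list the classes that meet $P\cap F_n$ as $Us_1,\dots,Us_q$ in such a way that $Us_l\cap Ss_j=\varnothing$ whenever $l>j$. Put $R_j:=Us_j\cap P\cap F_n$.

Start with $\xi=b$. For $j=1,\dots,q$ in turn, we modify the numbers $\xi_i(s)$ with $s\in R_j$ and $i\le m$. For $s\in R_j$, the point $s\,x(\xi)$ depends only on the restrictions of $\xi$ and $\kappa^\xi$ to $Ss=Ss_j$. The keys on $Ss_j$ depend only on the restriction of $\xi$ to $S_+s_j$, and this set is disjoint from $R_j$. So these keys stay constant during the $j$-th modification, and the map
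\[
[0,1]^{m|R_j|}\to[0,1]^{m|R_j|},\qquad(\xi_i(s))_{s\in R_j,\,i\le m}\mapsto\bigl(f_s(s\,x(\xi))\bigr)_{s\in R_j},
\]
is continuous. It satisfies the hypothesis of (B) because the $f_s$ are admissible. We can thus arrange that $f_s(s\,x(\xi))=c$ for all $s\in R_j$. Later modifications take place outside $Ss_j$, so they preserve these equalities.

At the end, $f_s(s\,x(\xi))=c$ for all $s\in P\cap F_n$. Lemma \ref{l:lower} gives $\cdim(X)\ge m/2$, and $m$ was arbitrary.
\end{proof}

In this example, the non-invertible elements erase both keys and coordinates in $Q$. To obtain finite fibres, we let each point store the coordinates of all its possible pasts, and we spread each key over many bits.

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $\mathbb F$ be the free group on $a_0,a_1$, let $B_n$ be its ball of radius $n$, and let $\mathbb F$ act on $Q^{\mathbb F}$ by $(g\xi)(h):=\xi(hg)$. Write $\Z_2$ for the $2$-adic integers and $\sigma$ for the shift on $\{0,1\}^\N$. On $\Sigma:=\Z_2\times\{0,1\}^\N\times Q^{\mathbb F}$, consider the two-to-one map
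\[
T(y,\omega,\xi):=(y+1,\sigma\omega,a_{\omega_0}\xi).
\]
We denote by $\xi^u$ the third component of $T^u(y,\omega,\xi)$.

For $n\ge1$, choose a power $\ell_n\ge2^n$ of $2$ so large that
\[
M_n:=2^{\ell_n/2^n}>n|B_n|\ell_n.
\]
Given $y$, say that an integer $u$ has \emph{level} $n$ if $y+u\equiv2^{n-1}\pmod{2^n}$. An \emph{$n$-block} is an interval $[t,t+\ell_n)$ of integers with $y+t\equiv0\pmod{\ell_n}$. It contains $\ell_n/2^n$ integers of level $n$. The bits $\omega_u$ at these integers encode an element of $\{1,\dots,M_n\}$, which we call the key of the block.

Let $X_0\subset\Sigma$ be defined by the following rule. For every $n$ and every $n$-block $[t-\ell_n,t)\subset\N$, with key $\kappa$, we require
\begin{equation}\label{e:rule}
\xi^u_i(h)\notin L(n,M_n,\kappa)\quad\text{for all }t\le u<t+\ell_n,\ h\in B_n,\ i\le n.
\end{equation}
The set $X_0$ is closed and $T(X_0)\subset X_0$. Put $X:=\bigcap_jT^j(X_0)$. We shall see in Step 2 that $X$ is non-empty. Then $T(X)=X$, every point has at most two preimages, and $X$ projects onto the odometer $\Z_2$.

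\smallskip\noindent\textbf{Step 1: $\mdim(X)=0$.}
Given $\UU$, choose $n$ such that a subset of $X$ lies in a member of $\UU$ as soon as $y\bmod2^n$ and $\omega_0,\dots,\omega_n$ are constant on it, and each $\xi_i(h)$, with $h\in B_n$ and $i\le n$, varies by less than $1/n$. Every $u\ge2\ell_n$ lies in an $n$-block whose predecessor is contained in $\N$. For $N>2\ell_n$, partition $X$ according to $y\bmod\ell_n$, the bits $\omega_0,\dots,\omega_{N+n}$, and the intervals in (K2) containing the numbers $\xi^u_i(h)$ for $2\ell_n\le u<N$. By \eqref{e:rule}, this is a clopen partition refining $\UU_{[2\ell_n,N)}$. Hence $D(\UU_{[0,N)})\le D(\UU_{[0,2\ell_n)})$ for all such $N$.

\smallskip\noindent\textbf{Step 2: $\cdim(X)=\infty$.}
Put $\pi(y,\omega,\xi):=(\xi_1(1),\dots,\xi_m(1))$. Let $c\in[0,1]^m$, and let $f_0,\dots,f_{N-1}$ be admissible maps on $X$. By Tietze's theorem, applied to each coordinate, they extend to admissible maps on $\Sigma$.

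For a binary word $v=v_1\cdots v_l$ with $1\le l\le N$, put
\[
g_v:=a_{v_1}^{-1}\cdots a_{v_l}^{-1},\qquad z_v(\xi):=(-l,\,v0^\infty,\,g_v\xi).
\]
The elements $g_v$ are pairwise distinct, and $\pi_i(z_v(\xi))=\xi_i(g_v)$. Treat the numbers $\xi_i(g_v)$, $i\le m$, as variables, and set all other coordinates of $\xi$ equal to $0$. By (B), we can choose the variables so that
\begin{equation}\label{e:tree}
f_{N-l}(z_v(\xi))=c\quad\text{for all words $v$ of length $l$, }1\le l\le N.
\end{equation}

We now choose a backward orbit of $x_0:=(0,0^\infty,\xi)$, that is, bits $\omega_{-1},\omega_{-2},\dots$. Levels and blocks refer to $y=0$, so each negative integer has exactly one level. Proceed by downward induction on $t\le0$. Suppose that $\omega$ is known on $[t,\infty)$, so that $\xi^u$ is known for all $u\ge t$. For each $n$ such that $[t-\ell_n,t)$ is an $n$-block, use (K1) to choose a key satisfying \eqref{e:rule}, and write it in the bits of level $n$ of this block. The bit $\omega_{t-1}$ has now been assigned, since the block of its level that contains it ends at some time $t'\ge t$. So the induction continues.

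Condition \eqref{e:rule} also holds for $t>0$. Indeed, in that case $u\ge t\ge\ell_n>n$, so $ha_0^u$ has positive exponent sum. It thus differs from all the $g_v$, and $\xi^u_i(h)=\xi_i(ha_0^u)=0$.

Hence the whole backward orbit lies in $X_0$, and therefore in $X$. Let $x$ be its point at time $-N$. For $0\le s<N$, the point $T^sx$ equals $z_v(\xi)$ for some word $v$ of length $N-s$. So $f_s(T^sx)=c$ by \eqref{e:tree}. Lemma \ref{l:lower} gives $\cdim(X)\ge m$ for every $m$.
\end{proof}

\section{Applications to minimal actions of $\N^k$}\label{s:appl}

In this section, $S=\N^k$ acts freely and minimally on $X$, and $T:=T_{(1,\dots,1)}$. The map $T$ is onto, since its image is closed and invariant. The \emph{natural extension}
\[
\widetilde X:=\{(x_l)_{l\ge0}\in X^\N:Tx_{l+1}=x_l\text{ for all }l\}
\]
carries a free minimal action of $\Z^k$. The projections $p_l\colon\widetilde X\to X$ are onto and $S$-equivariant, and the diameters of their fibres tend uniformly to $0$.

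We use the uniform Rokhlin property of free minimal $\Z^k$-actions, proved by Niu \cite{Niu}, in its formulation with closed bases (see \cite[Section 11.3]{EN}). It says the following. For every finite $K\subset\Z^k$ and every $\delta>0$, there are closed sets $B_1,\dots,B_r\subset\widetilde X$ and non-empty finite sets $E_1,\dots,E_r\subset\Z^k$ such that:
\begin{itemize}
\item $|(t+E_i)\setminus E_i|\le\delta|E_i|$ for all $t\in K$ and all $i$;
\item the sets $sB_i$ ($s\in E_i$, $i\le r$) are pairwise disjoint;
\item the complement of their union has orbit capacity less than $\delta$.
\end{itemize}

\begin{lemma}\label{l:stationary}
For every finite open cover $\UU$ of $X$, one has $\gamma(\UU)=\inf_\VV w(\VV)$, where $\VV$ runs over the shrinkings of $\UU$.
\end{lemma}

\begin{proof}
Let $\UU=(U_j)_{j\in J}$ and $\delta>0$. Take $B_i$ and $E_i$ as above, translated so that $E_i\subset\N^k$, and with $E_i$ so invariant that $c_\UU(E_i)\le(\gamma(\UU)+\delta)|E_i|$. Let $(\VV_{i,s})_{s\in E_i}$ be an optimal family, where $\VV_{i,s}=(V_{i,s,j})_{j\in J}$. For large $l$, the closed sets $C_{i,s}:=p_l(sB_i)$ are pairwise disjoint. The sets
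\[
V_j:=U_j\setminus\bigcup_{i,s}(C_{i,s}\setminus V_{i,s,j})
\]
then form a shrinking $\VV$ of $\UU$ that coincides with $\VV_{i,s}$ on $C_{i,s}$.

Let $x=p_l(\tilde x)$ and $\Lambda:=[0,N)^k$. The tiles $u+E_i$ with $u\tilde x\in B_i$ are pairwise disjoint. Those contained in $\Lambda$ cover all but $\delta|\Lambda|+o(|\Lambda|)$ of its points, uniformly in $\tilde x$. For such a tile, put $z:=p_l(u\tilde x)$. Then $(u+s)x=sz\in C_{i,s}$ for $s\in E_i$, so
\[
\sum_{s\in E_i}\ord(\VV,(u+s)x)=\sum_{s\in E_i}\ord(\VV_{i,s},sz)\le(\gamma(\UU)+\delta)|E_i|.
\]
It follows that $w(\VV)\le\gamma(\UU)+\delta+|J|\delta$.
\end{proof}

\subsection*{Metric mean dimension}

Let us prove the first assertion of Theorem \ref{t:causal}. By Proposition \ref{p:ineq}, we may assume that $\lambda:=\cdim(X)$ is finite, and it suffices to find a metric $d$ with $\mdim_M(X,d)\le\lambda$.

Fix a compatible metric $d_0$. We construct continuous maps $f_n$ from $X$ to the open unit ball of $\ell^2$, and numbers $r_n>0$, starting with $f_0=0$ and $r_0=1$. Given $f_{n-1}$ and $r_{n-1}$, choose a finite open cover $\UU=(U_j)_{j\in J}$ by non-empty sets of $d_0$-diameter less than $1/n$ on which $f_{n-1}$ varies by less than $r_{n-1}/4$. By Lemma \ref{l:stationary}, it has a shrinking $\VV$ with $w(\VV)\le\lambda+1/n$. Let $(\psi_j)$ be a partition of unity subordinate to $\VV$. Choose affinely independent points $e_j$ in the open unit ball, with $e_j$ at distance less than $r_{n-1}/4$ from $f_{n-1}(U_j)$, and put $f_n:=\sum_j\psi_je_j$. Then $\|f_n-f_{n-1}\|_\infty<r_{n-1}/2$, and $f_n(x)=f_n(y)$ implies $d_0(x,y)<1/n$.

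For $0<\varepsilon<1$, a $q$-simplex spanned by some of the $e_j$ is covered by at most $(3|J|/\varepsilon)^q$ sets of diameter at most $\varepsilon$. Record, for each $s\in F$, the open simplex containing $f_n(sx)$ and one of these small sets that contains this point. The number of possible records is at most
\[
2^{|J||F|}\,(3|J|/\varepsilon)^{\max_x\sum_{s\in F}\ord(\VV,sx)}.
\]
Choose $\varepsilon_n<1/n$ so small that
\[
|J|\log2+(\lambda+1/n)\log(3|J|/\varepsilon_n)\le(\lambda+2/n)\log\frac1{3\varepsilon_n}.
\]
Then choose $r_n\le\min(\varepsilon_n,r_{n-1}/2)$ such that $\|f_n(x)-f_n(y)\|>2r_n$ whenever $d_0(x,y)\ge1/n$.

The maps $f_n$ converge uniformly to a map $f$ with $\|f-f_n\|_\infty\le r_n$ for all $n$. So $f$ is injective, and $d(x,y):=\|f(x)-f(y)\|$ is a compatible metric. Two points with the same record at stage $n$ satisfy $d(sx,sy)\le3\varepsilon_n$ for all $s\in F$. Hence $H(d,3\varepsilon_n)\le(\lambda+2/n)\log(1/(3\varepsilon_n))$, and $\mdim_M(X,d)\le\lambda$. \qed

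\subsection*{Small boundaries and finite entropy}

We turn to the second assertion of Theorem \ref{t:causal}. Each of (b) and (c) implies (a), by Proposition \ref{p:upper}. Assume (a). Let $A,B\subset X$ be disjoint closed sets and $\delta>0$. Apply Lemma \ref{l:stationary} to the cover $(X\setminus B,X\setminus A)$ and take a partition of unity. We obtain a continuous $g\colon X\to[0,1]$ such that
\begin{equation}\label{e:g}
g|_A=0,\qquad g|_B=1,\qquad\ocap(\{0<g<1\})<\delta.
\end{equation}

Let $f_0\colon X\to[0,1]$ be any continuous function, and put $\delta_n:=2^{-n-2}$. Suppose that $f_n$ is defined. For each $a\in2^{-n}\Z\cap[0,1)$, choose $g_a$ as in \eqref{e:g}, with $A=\{f_n\le a\}$, $B=\{f_n\ge a+2^{-n}\}$ and $\delta=2^{-n}\delta_n$. Put $f_{n+1}:=2^{-n}\sum_ag_a$. Then $\|f_{n+1}-f_n\|_\infty\le2^{-n}$, and $f_{n+1}=f_n$ wherever $f_n\in2^{-n}\Z$. Moreover, $f_{n+1}\in2^{-n}\Z$ outside a set of orbit capacity less than $\delta_n$. So the $f_n$ converge uniformly to a continuous function $f$ that agrees with $f_0$ on $f_0^{-1}(\{0,1\})$ and satisfies
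\begin{equation}\label{e:dyadic}
\ocap(\{f\notin2^{-n}\Z\})<\delta_n\quad\text{for all }n.
\end{equation}
In particular, $\ocap(\{f=1/3\})=0$. As $f_0$ varies, the sets $\{f<1/3\}$ form a basis of $X$. This proves (b).

Put $q_n:=\lfloor2^nf\rfloor$. Then $q_0$ and $q_{n+1}-2q_n$ take values in $\{0,1\}$, and the latter vanishes wherever $f\in2^{-n}\Z$. Let $\eta$ be the binary entropy function. By \eqref{e:dyadic}, for each $n$ and all sufficiently invariant $F$, the number of words $(q_n(sx))_{s\in F}$, $x\in X$, is at most
\[
\exp\Bigl(|F|\Bigl(\log2+\sum_{j\ge0}\eta(\delta_j)\Bigr)\Bigr).
\]
The constant is finite and independent of $n$. Using the metric \eqref{e:metric}, we deduce that the image of $X$ in $[0,1]^S$ under $x\mapsto(f(sx))_{s\in S}$ has finite entropy. Countably many such functions $f$ separate the points of $X$, and any finitely many of them define a factor of finite entropy. This proves (c). \qed

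\subsection*{Almost everywhere invertible actions}

Finally, we prove Corollary \ref{c:invertible}. By \cite{L} for $k=1$ and by \cite{GLT} in general, $\widetilde X$ has a compatible metric whose metric mean dimension equals $\mdim(\widetilde X)$. Every finite open cover of $\widetilde X$ is refined by some $p_l^{-1}(\UU)$, so $\mdim(\widetilde X)\le\mdim(X)$. With Proposition \ref{p:ineq}, this gives
\[
\cdim(\widetilde X)\le\mdim(X)\le\cdim(X).
\]
It remains to show that $\cdim(X)\le\cdim(\widetilde X)$.

Let $\UU=(U_j)_{j\in J}$ be a finite open cover of $X$ and $\delta>0$. Lemma \ref{l:stationary}, applied to $\widetilde X$, provides a shrinking $\VV=(V_j)$ of $p_0^{-1}(\UU)$ with $w(\VV)\le\cdim(\widetilde X)+\delta$. Let $\varepsilon$ be a Lebesgue number of $\VV$, and let $E$ be the closed set of all $x\in X$ such that $p_0^{-1}(x)$ has diameter at least $\varepsilon$.

Every invariant probability measure $\mu$ on $X$ lifts to one on $\widetilde X$, all of whose marginals equal $\mu$. By hypothesis, for almost every point of $\widetilde X$, each coordinate has a unique preimage under $T$. Hence $\mu$-almost every fibre of $p_0$ is a single point, and $\mu(E)=0$. Taking weak limits of empirical measures, we get $\ocap(E)=0$. By Lemma \ref{l:ocap}, there is an open $O\supset E$ with $\ocap(O)<\delta$. The sets
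\[
V'_j:=\{x\in X:p_0^{-1}(x)\subset V_j\}\cup(U_j\cap O)
\]
form a shrinking $\VV'$ of $\UU$, and $\ord(\VV',p_0(\tilde x))\le\ord(\VV,\tilde x)$ whenever $p_0(\tilde x)\notin O$. Therefore
\[
\gamma(\UU)\le w(\VV')\le\cdim(\widetilde X)+\delta+|J|\delta.
\]
Letting $\delta$ tend to $0$ completes the proof. \qed

\end{document}
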